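\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\hat{\mathcal{F}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Local algebras of the Klein-Gordon field on generic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the region generated by a local algebra of the Klein-Gordon field on a generic globally hyperbolic spacetime. For a dense $G_\delta$ set of smooth metrics and all continuous states, the von Neumann algebra of a connected relatively compact open set is that of its causal completion. For an arbitrary open set we describe a hull which has the same algebra, and we show that this hull is optimal. Earlier timelike tube theorems assume analyticity, at least in the time, and reach only a smaller envelope. Genericity cannot be omitted. In Minkowski spacetime of dimension at least three we construct a non-zero solution vanishing near a spacelike helix, which disproves a conjecture of Araki. We also show that the exceptional metrics are dense.
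\end{abstract}

\section{Introduction}

In algebraic quantum field theory different regions may carry the same von Neumann algebra. Locality suggests that the algebra of a bounded region $\cO$ reaches at most as far as the causal completion $\cO^{\perp\perp}$. Borchers \cite{Bo} and Araki \cite{Ar} showed that this limit is attained for timelike tubes in Minkowski spacetime. Araki also conjectured that connectedness is enough for the underlying uniqueness property of the wave equation. He considered a ``snake-like'' spacelike curve with timelike related endpoints, and expected a solution vanishing near the curve to vanish in the double cone spanned by the endpoints. The question is taken up again by Witten in \cite[Section 3.3]{Wi}; see \cite{TW} for the related geometry.

For curved spacetimes Strohmaier \cite{St} introduced an envelope $\cE(\cO)$, generated by domains of dependence and deformations of timelike curves. Using the unique continuation theorems of \cite{Ta,Ho97,RZ}, he proved that $\cO$ and $\cE(\cO)$ have the same Klein-Gordon algebra, provided that the metric is locally analytic in the time and the state is continuous and quasifree. Strohmaier and Witten \cite{SW} obtained a timelike tube theorem for general fields on analytic spacetimes. They record the smooth case as open even for the Klein-Gordon field; with smooth complex potentials unique continuation is known to fail \cite{AB}. Moreover, the envelope is in general smaller than the causal completion. This happens for Araki's curve, and also for a timelike tube whose ends are joined by timelike curves that cannot be deformed into one another.

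We show that on a generic smooth spacetime the question has a complete answer (Theorem \ref{main}). The algebra of a connected relatively compact open set is that of its causal completion. For a general open set one completes each component, merges components which are met by a common light ray, and repeats. The resulting hull $\cN(\cO)$ contains $\cE(\cO)$ and has the same algebra as $\cO$. No point outside the hull has a neighbourhood whose algebra is generated from a relatively compact part of $\cO$. The generic set is independent of the mass and the coupling, and the state need not be quasifree. Only the massless minimally coupled field in two dimensions is excluded, and for it the statement is false.

The corresponding statement for all metrics is false too. We disprove Araki's conjecture in Minkowski spacetime, for every mass and every dimension $n\geq3$ (Theorem \ref{helix}). Nor can ``generic'' be improved to ``open and dense'' (Proposition \ref{dense}).

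The main new fact is that, for a generic metric, a solution vanishing near two points of a light ray vanishes between them. By a category argument of the kind used by Fort \cite{Fo}, solutions with prescribed zeros persist under small changes of a generic metric. A rapidly oscillating change scatters the solution into a wave running along the ray, and this wave would be seen at one of the two points. We detect it by pairing with geometric optics solutions, as is customary in inverse problems. The passage from unique continuation to algebras follows \cite{Ar,St}, and the uniqueness theorem of \cite{St} is used for analytic metrics.

\section{Causal structure and the hull of an open set}

\subsection{Conventions}

Let $M$ be a connected oriented manifold of dimension $n\geq2$ with a smooth globally hyperbolic metric $g$ of signature $(+,-,\dots,-)$. A \emph{light ray} is an inextendible null geodesic. Causal curves are locally Lipschitz, and we parametrize them by a Cauchy temporal function $t:M\to\R$ \cite{BS}. We write $J(p,q)=J^+(p)\cap J^-(q)$, define $I(p,q)$ likewise, and put $A^\perp=M\setminus(J^+(A)\cup J^-(A))$. We use the following standard facts (see \cite{ON}).
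\begin{itemize}
\item The causal relation is closed, and $J^+(K)\cap J^-(K')$ is compact for compact $K,K'$.
\item Causally related points are joined by a causal geodesic, which can be taken timelike if they are timelike related. A causal curve which is not a null geodesic up to parametrization has timelike related endpoints.
\item A sequence of inextendible causal curves through a compact set has a subsequence converging locally uniformly to an inextendible causal curve.
\end{itemize}

Let $\gamma$ be a smooth timelike segment from $p$ to $q$. As in \cite{St}, $I_0(p,q,\gamma)$ is the set swept out by the interior points of all timelike segments into which $\gamma$ can be deformed, through timelike segments with fixed endpoints. The envelope $\cE(\cO)$ is the smallest set containing $\cO$ which contains $I_0(p,q,\gamma)$ whenever it contains $\gamma$, and contains a globally hyperbolic open set whenever it contains one of its Cauchy surfaces.

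\subsection{The hull}

For open $V$ let $D(V)$ be the set of points $x$ such that every inextendible causal curve through $x$ meets $V$. Put
\[
\langle V\rangle=D\bigl(J^+(V)\cap J^-(V)\bigr).
\]

\begin{lem}\label{compl}
The set $\langle V\rangle$ is open, causally convex and fixed by $D$. It is connected if $J^+(V)\cap J^-(V)$ is, in particular if $V$ is. If $V$ is relatively compact, then $\langle V\rangle=V^{\perp\perp}$.
\end{lem}
\begin{proof}
The set $A=J^+(V)\cap J^-(V)$ is open and causally convex. Taking limits of causal curves shows that $D(A)$ is open, and $D(D(A))=D(A)$ by definition.

Let $y\in J(x,z)$ with $x,z\in D(A)$, and suppose that an inextendible causal curve through $y$ misses $A$. Its past half, continued through $z$, must meet $A$. So $J^+(y)$ meets $A$, and similarly $J^-(y)$ does. Then $y\in A$, which is absurd. Thus $D(A)$ is causally convex, and each of its points is joined to $A$ within $D(A)$.

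Let $V$ be relatively compact. An inextendible causal curve meets $J^+(V)$ and $J^-(V)$ in an open final and an open initial interval, neither of which is the whole curve. These intervals are disjoint exactly if they fail to cover the curve. Hence the curve misses $A$ exactly if it meets $V^\perp$.
\end{proof}

\begin{definition}
An open set is \emph{saturated} if each component $V$ satisfies $\langle V\rangle=V$ and no light ray meets two different components. The \emph{hull} $\cN(\cO)$ of an open set $\cO$ is the smallest saturated set containing it.
\end{definition}

The hull exists. Indeed, consider the interior of the intersection of all saturated sets containing $\cO$. Let $V,V'$ be components of it which are equal or are met by a common light ray. In each of the saturated sets they lie in one component, and so does the connected open set $\langle V\cup V'\rangle$. Therefore $V=V'=\langle V\rangle$.

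\begin{lem}\label{hull}
We have $\cE(\cO)\subset\cN(\cO)$. If $\cO$ is connected, then $\cN(\cO)=\langle\cO\rangle$. In general $\cN(\cO)$ is the union of the sets $\cN(\cO')$ with $\cO'\Subset\cO$ open.
\end{lem}
\begin{proof}
A timelike segment, or a Cauchy surface of a connected globally hyperbolic set, is connected. If it lies in $\cN(\cO)$ it therefore lies in one component, which gives the first claim. The second follows from Lemma \ref{compl}. For the third we show that an increasing union of saturated sets is saturated. Each of its components is an increasing union $V=\bigcup V_j$ of components. Causal convexity and the condition on light rays pass to such unions. If $x\notin V$, inextendible causal curves through $x$ missing $V_j$ have a limit curve missing $V$, so $D(V)=V$.
\end{proof}

\begin{lem}\label{bray}
Let $U$ be a finite union of components of a saturated set. Every $x\in\partial U$ lies on a light ray which misses $U$.
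\end{lem}
\begin{proof}
Let $V$ be a component with $x\in\partial V$. It suffices to find a ray through $x$ which misses $V$. If this ray met another component, so would nearby rays through points of $V$.

By causal convexity one of the sets $J^\pm(x)$ misses $V$, say $J^+(x)$. If both do, any ray will serve. So let $x\in I^+(V)$. Since $x\in\overline V$, we have $I^-(x)\cap I^+(V)\subset V$. As $x\notin D(V)$, some inextendible causal curve through $x$ misses $V$. Follow it from $x$ to the past for as long as it stays in $I^+(V)$. This part avoids $I^-(x)$, so it lies on a light ray. The earlier part of the ray, if there is one, lies outside $I^+(V)$, and the later part lies in $J^+(x)$. Hence the ray misses $V$.
\end{proof}

\subsection{A criterion for saturation}

\begin{pro}\label{crit}
An open set $Z$ is saturated if it has the following properties.
\begin{enumerate}
\item[(T)] If a timelike segment $\gamma$ from $p$ to $q$ lies in $Z$, then $I_0(p,q,\gamma)\subset Z$.
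\item[(L)] A null geodesic segment with endpoints in $Z$ lies in $Z$.
\item[(D)] $D(Z)=Z$.
\end{enumerate}
\end{pro}
\begin{proof}
We first show that $p,q\in Z$ and $I(p,q)\subset Z$ imply $J(p,q)\subset Z$. For $z\in J(p,q)\setminus\{p,q\}$ consider causal geodesics $\mu$ from $p$ to $z$ and $\lambda$ from $z$ to $q$. We claim:

\smallskip\noindent
$(*)$ \emph{If $\mu$ and $\lambda$ do not form a single null geodesic, and both contain points of $Z\setminus\{z\}$ arbitrarily close to $z$, then $z\in Z$.}
\smallskip

Take such points $w\in\mu$ and $w'\in\lambda$ close to $z$ in a convex normal neighbourhood $C$ of $z$. The geodesic from $w$ to $w'$ in $C$ is timelike. It lies in $Z$, because its interior lies in $I(p,q)$. Prolong it slightly within $Z\cap C$ to a segment $\alpha$ from $w_-$ to $w_+$. As $y$ moves along $\lambda$ from $w'$ to $z$, the broken geodesic $w_-\,y\,w_+$ in $C$ remains timelike and deforms $\alpha$ into a curve through $z$. Since the timelike cones are open and convex, the corner can be rounded off throughout. A small further displacement makes the last curve pass through $z$ again. Thus $z\in I_0(w_-,w_+,\alpha)$, and (T) proves $(*)$.

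Suppose that some $z\in I^+(p)\cap J^-(q)$ is not in $Z$. Replace $z$ by the last point of $\lambda$ outside $Z$, and choose $\mu$ timelike. The interior of $\mu$ lies in $I(p,q)$, so $(*)$ gives a contradiction. Hence $I^+(p)\cap J^-(q)\subset Z$, and likewise $J^+(p)\cap I^-(q)\subset Z$. Now take any $z\in J(p,q)\setminus\{p,q\}$. If $\mu$ and $\lambda$ form a null geodesic, (L) applies. Otherwise $\mu\setminus\{z\}\subset I^-(q)$ and $\lambda\setminus\{z\}\subset I^+(p)$, so $(*)$ applies. In both cases $z\in Z$.

Let $V$ be a component of $Z$. The pairs $(p,q)\in V\times V$ with $J(p,q)\subset Z$ form an open set containing the diagonal. A limit of such pairs satisfies $I(p,q)\subset Z$, so this set is also closed in $V\times V$. Therefore $V$ is causally convex. By (D), $\langle V\rangle=D(V)$ is a connected subset of $Z$, so it equals $V$. By (L) no light ray meets two components.
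\end{proof}

\section{Unique continuation on generic spacetimes}

Let
\[
P=\square_g+m^2+\kappa R,\qquad m\geq0,\quad\kappa\in\R,
\]
where $R$ is the scalar curvature. \emph{If $n=2$ we assume $(m,\kappa)\neq(0,0)$.} A solution is a distribution $u$ with $Pu=0$, and $Z(u)=M\setminus\supp u$. The retarded and advanced fundamental solutions are $\Delta^\pm$, and $\Delta=\Delta^+-\Delta^-$. We use freely the well-posedness of the Cauchy problem \cite{BGP}, the energy estimates by which $\Delta^\pm$ gain one Sobolev derivative, and the propagation of singularities along light rays \cite{DH,Ho}. We also need the following result.

\begin{theorem}[{\cite[Theorem 3.2]{St}}]\label{known}
On a spacetime, not necessarily globally hyperbolic, whose metric is locally analytic in the time, a solution vanishing in an open set $\cO$ vanishes in $\cE(\cO)$. This holds in particular for analytic metrics.
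\end{theorem}

\subsection{Generic metrics}

Let $\mathcal M$ be the set of smooth globally hyperbolic metrics on $M$, with the Whitney $C^\infty$ topology. It is open in the space of symmetric tensor fields \cite{BM}. Hence it is a Baire space, and the metrics which are analytic for a fixed analytic structure on $M$ are dense in it \cite[Chapter 2]{Hi}.

Fix a volume form to define the pairing $\langle u,f\rangle$, and a Riemannian metric to define $C^N$ norms. Fix a countable base $\mathcal B$ of relatively compact open sets which is closed under finite unions. For each $\Omega\in\mathcal B$ fix a countable dense subset $\mathcal T_\Omega$ of $C_0^\infty(\Omega,\R)$. Let $A,\Omega\in\mathcal B$, $\varphi\in\mathcal T_\Omega$ and $N\in\mathbb N$, and let $\Lambda$ be one of the sets
\[
[0,N]\times\{0\},\qquad [0,N]\times\{1/N\leq|\kappa|\leq N\}.
\]
Define $\mathcal A\subset\mathcal M$ as the set of metrics for which, for some $(m,\kappa)\in\Lambda$, there is a real solution $u$ on $\Omega$ vanishing in $A\cap\Omega$, with $\langle u,\varphi\rangle\geq2$ and
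\begin{equation}\label{bound}
|\langle u,f\rangle|\leq N\|f\|_{C^N},\qquad f\in C_0^\infty(\Omega).
\end{equation}
A sequence of distributions satisfying \eqref{bound} has a weakly convergent subsequence. The equation passes to the limit if the parameters converge and the metrics converge in $C^\infty(\overline\Omega)$. So $\mathcal A$ is closed, and its boundary is nowhere dense.

\begin{definition}\label{generic}
A metric is \emph{generic} if it lies on the boundary of none of these countably many sets $\mathcal A$.
\end{definition}

The generic metrics form a dense $G_\delta$ subset of $\mathcal M$.

\begin{lem}\label{persist}
Let $g$ be generic and $u$ a real solution. Let $\Omega\Subset M$ be open, $K\subset\Omega\cap Z(u)$ compact, and $\varphi\in C_0^\infty(\Omega,\R)$ with $\langle u,\varphi\rangle\neq0$. Then there are $N$, a compact parameter set $\Lambda$ and a neighbourhood $\mathcal U$ of $g$ with the following property. Every $g'\in\mathcal U$ has, for some $(m',\kappa')\in\Lambda$, a real solution $u'$ on $\Omega$ which vanishes near $K$ and satisfies \eqref{bound} and $\langle u',\varphi\rangle\geq1$. On $\Lambda$ the coupling vanishes identically if $\kappa=0$, and nowhere if $\kappa\neq0$.
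\end{lem}
\begin{proof}
We may enlarge $\Omega$ to a member of $\mathcal B$ and normalize $\langle u,\varphi\rangle=3$. Choose $N$ and $\Lambda\ni(m,\kappa)$ so that \eqref{bound} holds. Choose $A\in\mathcal B$ with $K\subset A\subset Z(u)$, and $\varphi'\in\mathcal T_\Omega$ with $N\|\varphi-\varphi'\|_{C^N}\leq1$. Then $g$ lies in the set $\mathcal A$ defined by these data, hence in its interior.
\end{proof}

\begin{pro}\label{propT}
If $g$ is generic and $u$ is a real solution, then $Z(u)$ has property (T).
\end{pro}
\begin{proof}
Let $\gamma\subset Z(u)$ and suppose $x\in I_0(p,q,\gamma)\cap\supp u$. Deform $\gamma$ into a curve through $x$. Further $C^1$-small deformations reach every point of a small ball $B$ about $x$. The tangent vectors of all these curves lie in a compact set of timelike vectors. So the curves lie in a connected open set $\Omega\Subset M$ and remain timelike for all metrics near $g$. Apply Lemma \ref{persist} with $K=\gamma$ and a suitable $\varphi\in C_0^\infty(B,\R)$, and choose $g'$ analytic and close to $g$. The solution $u'$ contradicts Theorem \ref{known} on $(\Omega,g')$.
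\end{proof}

\subsection{Oscillating test functions}

In this subsection $g\in\mathcal M$ is arbitrary.

\begin{lem}\label{osc}
Let $c\in C_0^\infty(M)$, and let $\psi$ be a real smooth function whose gradient is null near $\supp c$. Let $\Gamma$ be the union of the light rays tangent to $\nabla\psi$ at points of $\supp c$. As $k\to\infty$, the functions $\Delta^\pm(ce^{ik\psi})$ are $O(k^{l+n})$ in $C^l$ on compact sets, and $O(k^{-\infty})$ in every $C^l$ on compact sets disjoint from $\Gamma$. Both estimates are uniform for bounded $(m,\kappa)$.
\end{lem}
\begin{proof}
The first estimate follows from the energy estimates and Sobolev's inequality. For every $j$ the functions $k^jce^{ik\psi}$ tend to zero in H\"ormander's space $\mathcal D'_\Sigma$, where $\Sigma$ is the cone generated by $d\psi$ over $\supp c$. For fixed parameters, the second estimate therefore follows from the description of the wave front sets of $\Delta^\pm$ in \cite{DH} and from \cite[Theorem 8.2.13]{Ho}.

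For uniformity write $P=\square_g+V$, let $\Delta_0^\pm$ belong to $\square_g$, and iterate $\Delta^\pm=\Delta_0^\pm-\Delta^\pm V\Delta_0^\pm$. The explicit terms are polynomial in $(m^2,\kappa)$ and obey the estimate just proved. The remainder gains as many derivatives as we wish, uniformly, and $ce^{ik\psi}=O(k^{-s})$ in $H^{-s}$ for every $s\geq0$.
\end{proof}

Let $x$ be a point of a light ray $\lambda$, and normalize $t(x)=0$. Solve $g^{-1}(d\psi,d\psi)=0$ near $x$, with $\nabla\psi(x)\neq0$ tangent to $\lambda$. Take coordinates $(t,y)$ centred at $x$ with $y$ constant along $\nabla\psi$. For small $\delta$ consider the \emph{box} $\{|t|,|y|<3\delta\}$ and the set $B_\delta=\{|t|,|y|<\delta\}$. Let $\Gamma_\delta$ be the union of the light rays tangent to $\nabla\psi$ in the closed box. On bounded time intervals $\Gamma_\delta$ shrinks to $\lambda$ as $\delta\to0$.

With $T=2\nabla\psi+\square_g\psi$, solve the transport equations $Tb_0=0$ and $iTb_{j+1}=-Pb_j$ in the box. Choose the initial values on $t=0$ so that all $b_j$ vanish for $|y|>2\delta$, the function $b=b_0$ is positive on $B_\delta$ and independent of $(m,\kappa)$, and the other $b_j$ are polynomial in $(m^2,\kappa)$. For an integer $\ell\geq0$ put
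\[
w_k=e^{ik\psi}\sum_{j=0}^{\ell}k^{-j}b_j .
\]
Let $\beta(t)$ be a cutoff equal to $1$ near $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. Then
\begin{equation}\label{wkb}
P(\beta w_k)=f_k^++f_k^-+k^{-\ell}\beta e^{ik\psi}Pb_\ell,
\end{equation}
where $f_k^\pm$ is the part of $[P,\beta]w_k$ in $\{\pm t>\delta\}$.

\begin{lem}\label{beam}
Let $K$ be a compact set disjoint from $\lambda$, and $B$ a neighbourhood of $x$. There are smooth solutions $v_k$ which tend to zero with all derivatives on $K$, but do not tend to zero in $L^2(B)$.
\end{lem}
\begin{proof}
Take $\ell=0$, and $\delta$ so small that $B_\delta\subset B$ and $\Gamma_\delta\cap K=\emptyset$. Put $v_k=\Delta f_k^-$. Lemma \ref{osc} gives the claim on $K$. On $B_\delta$ both $\Delta^-f_k^-$ and $\Delta^+f_k^+$ vanish, so there \eqref{wkb} gives
\[
v_k=be^{ik\psi}-\Delta^+(\beta e^{ik\psi}Pb).
\]
The last term tends to zero in $L^2(B_\delta)$, since its source does so in $H^{-1}$.
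\end{proof}

\subsection{Continuation along light rays}

\begin{pro}\label{propL}
If $g$ is generic and $u$ is a real solution, then $Z(u)$ has property (L).
\end{pro}
\begin{proof}
Let $p,x,q$ lie in this order on a light ray, with $p,q\in Z(u)$. We use the construction above at $x$. In this proof pairings refer to the volume form of $g$, which affects \eqref{bound} only by a constant factor.

Let $K\subset Z(u)$ be a compact neighbourhood of $\{p,q\}$. Choose a compactly supported cutoff $\chi(t)$ which equals $1$ near $0$ and varies only very near $t(p)$ and $t(q)$. For small $\delta$ we then have $\chi=1$ on the box and $\Gamma_\delta\cap\supp d\chi\subset\operatorname{int}K$. Choose $\Omega\Subset M$ containing $K$ and all points of $\supp\chi$ causally related to the closed box.

Let $Y$ be a null vector field on $B_\delta$ with $Y\psi=1$, let $a\in C_0^\infty(B_\delta,\R)$, and put
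\[
\varphi=ab\quad\text{if }\kappa\neq0,\qquad
\varphi=\dv(abY)\quad\text{if }\kappa=0.
\]
We claim that $\langle u,\varphi\rangle=0$. Suppose not, and take $N,\Lambda,\mathcal U$ from Lemma \ref{persist}.

\smallskip\noindent
\emph{Step 1: the perturbation.} Define metrics $g_k$ by
\[
g_k^{-1}=g^{-1}+\theta_kY\otimes Y,\qquad\theta_k=2k^{-L}a\cos(k\psi).
\]
Fix an integer $L>3N+n+6$ so large that $g_k\in\mathcal U$ for all large $k$. We obtain solutions $u_k$ for $g_k$ with parameters $(m_k,\kappa_k)\in\Lambda$. They are bounded uniformly by \eqref{bound}, vanish near $K$, and satisfy $\langle u_k,\varphi\rangle\geq1$. From now on $P$, $\Delta^\pm$ and $w_k$ refer to $g$ and the parameters $(m_k,\kappa_k)$.

Since $Y$ is null, $g_k$ and $g$ have the same volume form. The operator of $g_k$ is therefore $P+Q_k$, with
\[
Q_kf=\dv\bigl(\theta_k(Yf)Y\bigr)+\kappa_k(R_{g_k}-R_g)f,
\]
and
\begin{equation}\label{pair}
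\langle u_k,Pf\rangle=-\langle u_k,Q_kf\rangle,\qquad f\in C_0^\infty(\Omega).
\end{equation}
The coefficients of $Q_k$ are supported in $B_\delta$ and are $O(k^{N+2-L})$ in $C^N$.

\smallskip\noindent
\emph{Step 2: $u_k$ hardly oscillates along the ray.} Let $c$ be a test function in the box and $j\in\{1,2\}$. Insert $f=\chi\Delta^\pm(ce^{ijk\psi})$ in \eqref{pair}. By Lemma \ref{osc} the term containing $[P,\chi]$ is $O(k^{-\infty})$ outside a compact subset of $\operatorname{int}K$, and $u_k$ vanishes near $K$. Hence
\begin{equation}\label{small}
\langle u_k,ce^{ijk\psi}\rangle
=-\langle u_k,Q_k\Delta^\pm(ce^{ijk\psi})\rangle+O(k^{-\infty})
=O(k^{2N+n+4-L}).
\end{equation}
If $c$ is supported in $\{\pm t>\delta\}$, then $\Delta^\pm(ce^{ijk\psi})$ vanishes on $B_\delta$, and the left side is $O(k^{-\infty})$. In particular $\langle u_k,f_k^\pm\rangle=O(k^{-\infty})$. Now take $\ell=L+N+1$ and insert $f=\beta w_k$ in \eqref{pair}. By \eqref{wkb},
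\begin{equation}\label{key}
k^L\langle u_k,Q_kw_k\rangle=O(k^{L+N-\ell})=O(k^{-1}).
\end{equation}

\smallskip\noindent
\emph{Step 3: the resonant term.} The tensor $Y\otimes Y$ is trace free. So the part of $R_{g_k}-R_g$ which is linear in $\theta_k$ is $\epsilon\,Y(Y\theta_k)$ plus terms with at most one derivative of $\theta_k$. The sign $\epsilon=\pm1$ depends on the curvature convention. The nonlinear part is $O(k^{2N+4-2L})$ in $C^N$. Expanding the cosine gives
\[
k^LQ_kw_k=c_k+c_k'e^{2ik\psi}+r_k,\qquad\|r_k\|_{C^N}=O(k^{3N+4-L}).
\]
Here $c_k$ and $c'_k$ are finite sums of fixed test functions, multiplied by monomials in the parameters and by powers of $k$ with exponent at most $2$. By \eqref{small} and the choice of $L$, the pairings of $u_k$ with $c_k'e^{2ik\psi}$ and with $r_k$ tend to zero. So \eqref{key} gives $\langle u_k,c_k\rangle\to0$. But in $C^N$ we have
\[
c_k=-\epsilon\kappa_kk^2ab+O(k),\qquad\text{and}\qquad
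c_k=ik\dv(abY)+O(1)\quad\text{if }\kappa_k=0 .
\]
If $\kappa\neq0$, then $|\kappa_k|$ is bounded below. If $\kappa=0$, then $\kappa_k=0$. In both cases $\langle u_k,\varphi\rangle\geq1$ forces $|\langle u_k,c_k\rangle|\to\infty$. This contradiction proves the claim.

\smallskip
If $\kappa\neq0$, the claim says that $u=0$ in $B_\delta$. If $\kappa=0$, it says that $Yu=0$ in $B_\delta$ for all admissible $Y$. For $n\geq3$ these fields span the tangent spaces near $x$. Thus $u$ is locally constant near the segment from $p$ to $q$, and hence zero there. For $n=2$ the equation $Yu=0$ implies $\square_gu=0$, as one sees in null coordinates. Then $m^2u=0$ in $B_\delta$, and $m\neq0$ by assumption.
\end{proof}

\begin{theorem}\label{ucp}
If $g$ is generic, a real solution vanishing in an open set $\cO$ vanishes in $\cN(\cO)$.
\end{theorem}
\begin{proof}
By Propositions \ref{crit}, \ref{propT} and \ref{propL} it remains to verify (D) for $Z(u)$. Let $x\in\supp u$. By uniqueness in the Cauchy problem, $\supp u$ meets $J^+(x)\cup J^-(x)$ on every level set of $t$. Repeating this in both time directions, we find for each $j$ an inextendible causal curve through $x$ which meets $\supp u$ at all times in $t(x)+j^{-1}\mathbb Z$. A limit curve lies in $\supp u$. Hence $x\notin D(Z(u))$.
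\end{proof}

\subsection{Solutions with prescribed zeros}

\begin{pro}\label{exist}
Let $g\in\mathcal M$ be arbitrary, $U$ a finite union of components of a saturated set, and $K\subset U$ compact. Let $B$ be a neighbourhood of a point on a light ray which misses $U$. There is a smooth real solution which vanishes on $K$ but not identically in $B$.
\end{pro}
\begin{proof}
The components of $U$ are causally convex, so $U$ has its own fundamental solutions $\Delta_U^\pm$. Let $f\in L^2$ have compact support in $U$. Then $\Delta^+f-\Delta_U^+f$ is a solution on $U$. A maximal null geodesic of $U$ is the whole intersection of a light ray with $U$. Near its past end $\Delta^+_Uf$ vanishes. There $\Delta^+f$ has no singularities directed along the ray, because the earlier part of the ray misses $\supp f$ and leaves $J^+(\supp f)$. By propagation of singularities the difference is smooth on $U$, and the same holds for $\Delta^-f-\Delta^-_Uf$. By the closed graph theorem, $G=\Delta-\Delta_U$ maps $L^2$ functions with support in a fixed compact subset of $U$ continuously into $C^\infty(U)$.

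Choose a smooth spacelike Cauchy surface in each component of $U$. In their union choose a compact smooth domain $S$, so large that solutions with zero Cauchy data on $S$ vanish on $K$. Let $X=H^1(S)\oplus L^2(S)$, and let $\rho v$ denote the Cauchy data of $v$ on $S$. Extend $\xi\in X$ to data with support in a fixed compact set, by a bounded linear operator which preserves smoothness \cite{Se}. Let $v_\xi$ be the resulting solution on $U$. Let $\chi$ be smooth on $U$, equal to $0$ in the past of one Cauchy surface and to $1$ in the future of another, in each component. Then $f_\xi=P(\chi v_\xi)\in L^2$ has support in a fixed compact set, and $\Delta_Uf_\xi=v_\xi$. The global solution $E\xi=\Delta f_\xi$ satisfies
\[
\rho E\xi=\xi+C\xi,\qquad C\xi=\rho Gf_\xi .
\]
The operator $C$ is compact on $X$ and has smooth values. Moreover $E:X\to H^1_{\rm loc}(M)$ is continuous and preserves smoothness.

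We may assume $B\Subset M$. Suppose that every smooth solution with $\rho v=0$ vanishes in $B$. Then $\rho v\mapsto v|_B$ is a well defined linear map into $L^2(B)$, on the subspace $X_0\subset X$ of data of smooth global solutions. The range $X_1$ of $1+C$ is closed and has finite codimension. For $\eta\in X_0\cap X_1$ solve $(1+C)\xi=\eta$ with $\|\xi\|\leq\mathrm{const}\,\|\eta\|$. Then $\xi=\eta-C\xi$ is smooth, so our map sends $\eta$ to $E\xi|_B$. The map is thus bounded on a closed subspace of finite codimension in $X_0$, and hence on $X_0$. This says that
\[
\|v\|_{L^2(B)}\leq\mathrm{const}\,\|\rho v\|_X
\]
for all smooth solutions, which contradicts Lemma \ref{beam} for the compact set $S$. So some smooth solution with $\rho v=0$ is non-zero in $B$, and we take its real or imaginary part.
\end{proof}

\begin{theorem}\label{sharp}
Let $g$ be generic, and let $\cO'\Subset\cO$ and $B\not\subset\cN(\cO)$ be open sets. There is a smooth real solution which vanishes in $\cO'$ but not identically in $B$.
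\end{theorem}
\begin{proof}
Let $x\in B\setminus\cN(\cO)$, and let $U$ be the union of the finitely many components of $\cN(\cO)$ which meet $\overline{\cO'}$. If some light ray through $x$ misses $U$, Proposition \ref{exist} applies.

Otherwise $x\notin\overline U$ by Lemma \ref{bray}. Take a null segment from $x$ to a point $y\in U$, a point $x_1\in\partial U$ on it, and a ball $B'\Subset U$ about $y$. Every point of some neighbourhood $B_1$ of $x_1$ lies on a null segment from $B$ to $B'$. Lemma \ref{bray} and Proposition \ref{exist} give a smooth real solution vanishing in $\cO'\cup B'$ but not identically in $B_1$. By Proposition \ref{propL} it cannot vanish in $B$.
\end{proof}

\section{The real scalar field and its continuous states}

We recall the construction of \cite{Di}. Put $\sigma(f,h)=\int f\,\Delta h\,\mathrm{vol}_g$ on $C_0^\infty(M,\R)$. The field algebra is the $C^*$-algebra generated by unitaries $W(f)$ with
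\[
W(f)W(h)=e^{-i\sigma(f,h)/2}W(f+h),\qquad W(Pf)=1.
\]
For a state $\omega$ with GNS representation $\pi$ and cyclic vector $\Omega_\omega$, the local von Neumann algebras are
\[
\cF(\cO)=\{\pi(W(f)):f\in C_0^\infty(\cO,\R)\}''.
\]

\begin{definition}
A state $\omega$ is \emph{continuous} if $f\mapsto\omega(W(f))$ is continuous on $C_0^\infty(M,\R)$.
\end{definition}

This includes the continuous quasifree states of \cite{St}, that is, the quasifree states whose two-point function is a distribution.

\begin{lem}\label{alg}
Let $g\in\mathcal M$, and let $\cO$ and $B$ be open.
\begin{enumerate}
\item[(a)] If $\omega$ is continuous and every real solution vanishing in $\cO$ vanishes in $B$, then $\cF(B)\subset\cF(\cO)$.
\item[(b)] If $\cO\Subset M$ and some smooth real solution vanishes in $\cO$ but not identically in $B$, then $\cF(B)\not\subset\cF(\cO)$ for every state.
\end{enumerate}
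\end{lem}
\begin{proof}
(a) As $f\to0$ we have $\pi(W(f))\Omega_\omega\to\Omega_\omega$. By the Weyl relations the same holds with $\Omega_\omega$ replaced by any of the vectors $\pi(W(h))\Omega_\omega$, which are total. It follows that $f\mapsto\pi(W(f))$ is strongly continuous. The annihilator of $C_0^\infty(\cO,\R)+PC_0^\infty(M,\R)$ consists of the real solutions vanishing in $\cO$. By the Hahn-Banach theorem the closure of this subspace contains $C_0^\infty(B,\R)$. Since $W(f+Ph)=W(f)$, the claim follows.

(b) We may assume $B\Subset M$. Cutting off the Cauchy data of the solution $u$ far away, we find $h\in C_0^\infty(M,\R)$ with $\Delta h=u$ on $\cO\cup B$. Then $\pi(W(h))$ commutes with $\cF(\cO)$. It does not commute with $\pi(W(f))$ if $f\in C_0^\infty(B,\R)$ is chosen with $\int fu\,\mathrm{vol}_g=1$.
\end{proof}

\section{The local algebras of the real scalar field}

\begin{theorem}\label{main}
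Let $g$ belong to the dense $G_\delta$ set of generic globally hyperbolic metrics on $M$. Let $m\geq0$ and $\kappa\in\R$, not both zero if $n=2$, and let $\omega$ be a continuous state. Then the following holds for every open set $\cO$.
\begin{enumerate}
\item $\cF(\cO)=\cF(\cE(\cO))=\cF(\cN(\cO))$.
\item A point lies in $\cN(\cO)$ if and only if it has an open neighbourhood $B$ with $\cF(B)\subset\cF(\cO')$ for some open $\cO'\Subset\cO$.
\item If $\cO$ is connected and relatively compact, then $\cF(\cO)=\cF(\cO^{\perp\perp})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{ucp}, Lemma \ref{alg}(a) and the inclusions $\cO\subset\cE(\cO)\subset\cN(\cO)$. A point of $\cN(\cO)$ lies in some $\cN(\cO')$ by Lemma \ref{hull}, and we may take $B=\cN(\cO')$. The converse follows from Theorem \ref{sharp} and Lemma \ref{alg}(b). In the third statement $\cN(\cO)=\cO^{\perp\perp}$ by Lemmas \ref{compl} and \ref{hull}.
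\end{proof}

For a curve $\gamma$ put $\cF(\gamma)=\bigcap_{\cO\supset\gamma}\cF(\cO)$. For a timelike curve with endpoints $p,q$, on a spacetime which is locally analytic in the time, \cite{St} identifies this algebra with $\cF(I_0(p,q,\gamma))$. On a generic spacetime an observer has the algebra of the whole causally accessible region.

\begin{cor}\label{curve}
Under the assumptions of Theorem \ref{main}, every timelike curve $\gamma$ defined on an open interval satisfies $\cF(\gamma)=\cF(I^+(\gamma)\cap I^-(\gamma))$. If $\gamma$ has endpoints $p$ and $q$, this is $\cF(I(p,q))$.
\end{cor}
\begin{proof}
The set $I^+(\gamma)\cap I^-(\gamma)$ is a neighbourhood of $\gamma$, and it lies in the hull of every neighbourhood of $\gamma$.
\end{proof}

\begin{rem}\rm
The exception in two dimensions is necessary for every metric. If $m=\kappa=0$, every function of one null coordinate is a local solution. Such a function may vanish near the ends of a short null segment without vanishing in the middle, and near the segment it agrees with a global solution. Lemma \ref{alg}(b) then contradicts the first statement of Theorem \ref{main}.

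Theorem \ref{known} and Lemma \ref{alg}(a) also extend the theorem of \cite{St} to all continuous states. We make no claim that $\cF(\cO)=\cF(\cE(\cO))$ for every smooth metric, and the category argument does not show that any given metric is generic.
\end{rem}

We now show that Theorem \ref{main} fails in Minkowski spacetime. The construction uses helically symmetric solutions, for which the wave equation is known to reduce to an equation of mixed type (see e.g.\ \cite{To}). For $r>1$ put $\eta(r)=\sqrt{r^2-1}-\arccos(1/r)$.

\begin{theorem}\label{helix}
Let $n\geq3$, $m\geq0$ and $r_0>1$, with $\eta(r_0)\notin\pi\mathbb Z$. In Minkowski spacetime there is a smooth real solution $u\neq0$ which vanishes in a neighbourhood of the spacelike helix
\[
s\mapsto(s,\,r_0\cos s,\,r_0\sin s,\,0,\dots,0),\qquad s\in\R .
\]
Consequently Araki's conjecture is false. For a thin tube $\cO$ about a long arc of the helix, $\cF(\cO)\neq\cF(\cO^{\perp\perp})$ in every state.
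\end{theorem}
\begin{proof}
Use polar coordinates $(r,\vartheta)$ in the plane of the first two space coordinates, and put $\phi=\vartheta-t$. Write $\eta=\eta(r_0)$ and $\eta'=\eta'(r_0)>0$. For integers $|k|>m$ define, with the Bessel functions $J_{|k|}$,
\[
F_k(r)=\Bigl(\tfrac\pi2|k|\sqrt{r_0^2-1}\Bigr)^{1/2}J_{|k|}\bigl(r\sqrt{k^2-m^2}\bigr).
\]
Then $F_k(r)e^{ik\phi}$ is a smooth solution. It is an average of plane waves, so each of its derivatives is bounded by a power of $|k|$.

Debye's asymptotic formulae for $J_\nu(\nu r)$ and $J'_\nu(\nu r)$ hold locally uniformly in $r>1$ \cite[Section 10.19(ii)]{NIST}. Since $\sqrt{k^2-m^2}=|k|+O(|k|^{-1})$, they give, as $|k|\to\infty$,
\[
F_k(r_0)=\cos\alpha_k+o(1),\qquad F_k'(r_0)=-k\eta'\bigl(\sin\alpha_k+o(1)\bigr),
\]
where $\alpha_k=k\eta-\frac\pi4\operatorname{sgn}k$. For $h=\sum h_ke^{ik\phi}\in L^2(S^1)$ put $c_k=e^{i\frac\pi4\operatorname{sgn}k}h_k$ and
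\[
u=\sum_{|k|>m}c_kF_k(r)e^{ik\phi},\qquad
w_\pm=\sum_{|k|>m}c_k\Bigl(F_k(r_0)\pm\frac{F_k'(r_0)}{ik\eta'}\Bigr)e^{ik\phi}.
\]
On $r=r_0$ we have $2u=w_++w_-$ and $2\partial_ru=\eta'\partial_\phi(w_+-w_-)$. The bracket equals $e^{\pm i\alpha_k}+o(1)$, and Fourier multipliers tending to zero are compact. Modulo compact operators on $L^2(S^1)$ we therefore have
\[
w_+=h(\cdot+\eta),\qquad w_-=(Hh)(\cdot-\eta),
\]
where $H$ is the multiplier $i\operatorname{sgn}k$. The kernel of $H$ is smooth off the diagonal, and $H^2+1$ has rank one.

Since $\eta\notin\pi\mathbb Z$, we can choose an arc $I$ about $0$ and another arc $I_*$ such that $I_+=I+\eta$, $I_-=I-\eta$ and $I_*$ have disjoint closures. Consider the operator
\[
h\mapsto\bigl(w_+(\cdot-\eta)|_{I_+},\;w_-(\cdot+\eta)|_{I_-},\;h|_{I_*}\bigr)
\in L^2(I_+)\oplus L^2(I_-)\oplus L^2(I_*).
\]
Modulo compact operators it has the right inverse $(f_+,f_-,f_*)\mapsto f_+-Hf_-+f_*$. So its range has finite codimension, and meets $0\oplus0\oplus L^2(I_*)$ in a space of infinite dimension. Hence there is an $h$ with $w_+=w_-=0$ on $I$ and $h_k\neq0$ for some $|k|>m$. After convolving $h$ with a narrow bump function and shrinking $I$, we may assume that $h$ is smooth.

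Now $u$ is a smooth non-zero solution with vanishing Cauchy data on the timelike hypersurface $\{r=r_0,\ \phi\in I\}$. By Holmgren's theorem \cite[Theorem 8.6.5]{Ho} it vanishes near this hypersurface, which contains the helix. We take its real or imaginary part.

The double cones spanned by the points $s=\pm2\pi j$ exhaust Minkowski spacetime, so $u$ is non-zero in one of them. This double cone lies in the causal completion of every neighbourhood of the corresponding arc, and Lemma \ref{alg}(b) gives the last claim.
\end{proof}

\begin{exa}\rm
Corollary \ref{curve} can fail on a flat spacetime as well. On $\R\times(\R/\mathbb Z)\times\R^{n-2}$, $n\geq3$, with coordinates $(t,x,y)$, the function $f(t-x)e^{my_1}$ is a solution for every $1$-periodic $f$. The points $p=(0,0,0)$ and $q=(\frac45,\frac25,0)$ are joined by two timelike straight segments. On them $t-x$ ranges over $[0,\frac25]$ and $[0,\frac75]$ respectively. Let $f\neq0$ vanish near $[0,\frac25]$. By Lemma \ref{alg}(b) the algebra of the first segment is strictly smaller than $\cF(I(p,q))$.
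\end{exa}

Finally, such exceptions occur near every metric.

\begin{pro}\label{dense}
Let $n\geq3$, $\kappa=0$ and $m\geq0$. The metrics for which the third statement of Theorem \ref{main} fails in every state are dense in $\mathcal M$.
\end{pro}
\begin{proof}
It suffices to approximate an analytic metric $g$. In a small analytic chart with suitably rescaled coordinates $(t,y)$, the metric is as close as we like to a multiple of the Minkowski metric. The arc
\[
K=\{(\tfrac45s,\cos s,\sin s,0,\dots,0):0\leq s\leq\pi\}
\]
lies in the spacelike hypersurface $t=\tau(y)$, where $\tau=\frac45\arg(y_1+iy_2)$. The straight segment $\alpha$ between its endpoints is timelike. Let $U$ be a globally hyperbolic neighbourhood of $K$ in the chart, with a piece of this hypersurface as Cauchy surface. Let
\[
K'=\{y\in A,\ |t-\tau(y)|\leq\varepsilon\}\subset U,
\]
where $A$ is a thin closed tubular neighbourhood of the projection of $K$ to $y$-space. By strong causality we may assume that $J^+(K')\cap J^-(K')$ lies in the chart.

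Let $z$ be a distribution with compact support in the chart. By Holmgren's theorem, an open cylinder $\R\times\text{ball}$ disjoint from $\supp z$ can touch $\supp z$ only at points of $\supp Pz$. So if $\supp Pz$ lies over a compact subset of $y$-space with connected complement, then so does $\supp z$. We draw two consequences.

(a) \emph{A smooth solution on $U$ is a limit in $C^\infty(\operatorname{int}K')$ of smooth solutions on $M$.} Let $f$ be a distribution with compact support in $\operatorname{int}K'$ which annihilates the latter. Then $z=\Delta^+f=\Delta^-f$ has compact support in the chart, and $Pz=f$. Thus $\supp z$ lies over $A$. It lies in $K'$ by Holmgren's theorem for the level sets of $t-\tau$. So $f$ annihilates all smooth solutions on $U$, and the Hahn-Banach theorem applies.

(b) \emph{For $x\in U\setminus K$, every covector at $x$ is the differential of a smooth solution on $U$ which vanishes near $K$.} Otherwise a first order distribution $f\neq0$ supported at $x$ annihilates all such solutions. The Cauchy data of $\Delta_Uf$ are then supported in $K$. Hence $f-f_K=Pz$, with $f_K$ supported in $K$ and $z$ compactly supported in $U$. Now $\supp z$ lies over the union of a circular arc and a point. Each of its points is therefore touched by a cylinder as above, so $\supp z\subset K\cup\{x\}$. But $P$ maps a non-zero distribution supported at $x$ to one of order at least two, a contradiction.

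Let $\Sigma\subset\operatorname{int}K'$ bound a smooth ball about $K$, so thin that $\alpha$ crosses $\Sigma$. By (b) and compactness there is a finite-dimensional space of real solutions vanishing near $K$ whose differentials span $T_x^*M$ for all $x\in\Sigma$. Since $\dim\Sigma<n$, Sard's theorem gives a member $u$ with $du\neq0$ on $\Sigma$, and hence on the closure of a thin connected collar $C$ of $\Sigma$.

Take real global solutions $v_j\to u$ as in (a). Put $w_j=\chi u+(1-\chi)v_j$, where $\chi$ passes from $1$ to $0$ outwards across $C$. Then $Pw_j=P(\chi(u-v_j))\to0$, with support in a fixed compact subset of $C$. We can arrange that $\int Pw_j\,\mathrm{vol}_g=0$. This is automatic if $m=0$, and otherwise we add to $w_j$ a small multiple of a bump function in $C$. So $Pw_j=-\dv X_j$, with vector fields $X_j\to0$ supported in a fixed compact subset of $C$.

For $n\geq3$ and a covector $\xi\neq0$, the map $h\mapsto(h(\xi,\cdot),\operatorname{tr}_gh)$ on symmetric contravariant tensors is onto. The implicit function theorem therefore gives smooth tensors $h_j\to0$, supported in $\supp X_j$, with
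\[
h_j(dw_j,\cdot)=X_j,\qquad\det(g^{-1}+h_j)=\det g^{-1}.
\]
The metrics $g_j=(g^{-1}+h_j)^{-1}$ tend to $g$, and $(\square_{g_j}+m^2)w_j=0$. The function $w_j$ vanishes in a connected relatively compact neighbourhood $\cO$ of $K$. For large $j$ the segment $\alpha$ is timelike for $g_j$, so it lies in $\cO^{\perp\perp}$, and $dw_j\neq0$ where $\alpha$ crosses $\Sigma$. Lemma \ref{alg}(b) completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S. Alinhac and M. S. Baouendi, A non uniqueness result for operators of principal type, Math. Z. 220 (1995), 561--568.
\bibitem{Ar} H. Araki, A generalization of Borchers theorem, Helv. Phys. Acta 36 (1963), 132--139.
\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.
\bibitem{BM} J. J. Benavides Navarro and E. Minguzzi, Global hyperbolicity is stable in the interval topology, J. Math. Phys. 52 (2011), 112504.
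\bibitem{BS} A. N. Bernal and M. S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Commun. Math. Phys. 257 (2005), 43--50.
\bibitem{Bo} H. J. Borchers, \"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre, Nuovo Cimento 19 (1961), 787--793.
\bibitem{Di} J. Dimock, Algebras of local observables on a manifold, Commun. Math. Phys. 77 (1980), 219--228.
\bibitem{DH} J. J. Duistermaat and L. H\"ormander, Fourier integral operators II, Acta Math. 128 (1972), 183--269.
\bibitem{Fo} M. K. Fort, Points of continuity of semi-continuous functions, Publ. Math. Debrecen 2 (1951), 100--102.
\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I--IV}, Springer, 1983--1985.
\bibitem{Ho97} L. H\"ormander, On the uniqueness of the Cauchy problem under partial analyticity assumptions, in \emph{Geometrical Optics and Related Topics}, Birkh\"auser, 1997, 179--219.
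\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem{RZ} L. Robbiano and C. Zuily, Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent. Math. 131 (1998), 493--539.
\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964), 625--626.
\bibitem{St} A. Strohmaier, On the local structure of the Klein-Gordon field on curved spacetimes, Lett. Math. Phys. 54 (2000), 249--261.
\bibitem{SW} A. Strohmaier and E. Witten, Analytic states in quantum field theory on curved spacetimes, arXiv:2302.02709; The timelike tube theorem in curved spacetime, arXiv:2303.16380.
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.
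\bibitem{TW} L. J. Thomas and E. H. Wichmann, On the causal structure of Minkowski spacetime, J. Math. Phys. 38 (1997), 5044--5086.
\bibitem{To} C. G. Torre, The helically reduced wave equation as a symmetric positive system, J. Math. Phys. 44 (2003), 6223--6232.
\bibitem{Wi} E. Witten, Algebras, regions, and observers, arXiv:2303.02837.
\end{thebibliography}
\end{document}
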